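\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\uS}{\hat u^S}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{The Value of One More Message: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aybas and Turkel show that, in Bayesian persuasion with nonnegative sender payoffs, a $(k+1)$st message adds at most $2/(k-1)$ times the value of $k$ messages, and that this constant is sharp. We give a shorter, self-contained proof of both claims. For the bound, the sender keeps her $k-1$ most valuable messages and pools the rest. For sharpness, it is enough to cap the probability of a single message. The same lines show that $k$ messages secure a fraction $(k-1)/m$ of the value of any larger number $m$ of messages. This fraction is best possible, and it improves on the fraction $k(k-1)/(m(m-1))$ obtained by iterating the original bound.
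\end{abstract}

\section{Introduction}

An equity analyst says buy, hold or sell. A referee recommends acceptance, revision or rejection. Each knows far more than three words can carry, and each might ask what a fourth word would be worth.

The persuasion model of \citet{KG} lets the sender use as many messages as she likes. \citet{AT}, henceforth AT, allow her only $k$. Their main result, Theorem~1, bounds the worth of one more message in every such game, and includes the claim that the bound is attained. This note simplifies the proof of that theorem.

\head{Value of an additional message.}
AT arrange the posteriors of an optimal $(k+1)$-message experiment in a cycle and merge each adjacent pair. They then average the payoffs of the resulting $k+1$ experiments by counting how often each posterior survives. We rank the messages by what they earn and pool once. No cycle, merged posterior or count is needed, and the starting experiment need not be optimal. Because any number of messages can be pooled at once, the argument also gives the sharp comparison between any two capacities.

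\head{Belief-threshold games.}
AT obtain tightness from their solution of belief-threshold games at an arbitrary prior. That solution consists of an upper bound in terms of ordered partial sums of the prior (their Lemma~2) and a construction with two regimes (their Theorem~2). We use neither result. At the relevant prior, no persuasive message can have probability above $1/(k+1)$, and tightness follows directly.

\head{Relationship to the literature.}
The closest work is AT. The statement is theirs, as is the idea of merging messages and bounding the merged payoff below by zero. Our tight example is also theirs, and our cap on one message is the one-term case of their accounting identity.

Keeping the most valuable terms of a sum is a standard device in approximation arguments, and we do not claim it as new. \citet{DKQ} show that a message limit can reduce the sender's value to a fraction of order (messages)/(states). As we recall, their welfare algorithm for bilateral trade also gives up one of $k$ signals to a residual ``garbage'' signal, at the cost of a factor $(k-1)/k$. \citet{GHHS} compare $k$ signals with $n$, the number of actions. They obtain the tight ratio $k/n$ in symmetric instances, and the same order in independent instances. \citet{BCC} preserve the larger of two signals' contributions when comparing interval partitions with unrestricted experiments. What we offer is a shorter route to the whole of AT's theorem, together with the sharper constant it yields between distant capacities.

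\section{The Model}

\textbf{Primitives.}
The state space $\Omega$ is finite and the common prior is $\mu_0$. The receiver chooses from a compact set $A$. Payoffs $u^S,u^R:A\times\Omega\to\mathbb R$ are continuous. At belief $\mu$ the receiver takes an optimal action, resolving ties in the sender's favor, and $\uS(\mu)$ denotes the sender's resulting expected payoff.

\head{Coarse communication.}
With $k\ge2$ messages, the sender commits to an experiment $\pi:\Omega\to\Delta(\{1,\dots,k\})$. Message $i$ has probability $\tau_i$ and, if $\tau_i>0$, induces a posterior $\mu_i$, where
\[
\tau_i\,\mu_i(\omega)=\mu_0(\omega)\,\pi(i\mid\omega)\qquad\text{for all }\omega\in\Omega .
\]

\head{Sender's payoff.}
The \emph{contribution} of message $i$ is $x_i:=\tau_i\uS(\mu_i)$, with $x_i:=0$ if $\tau_i=0$. It depends on the experiment only through $\pi(i\mid\cdot)$. The sender's value $V(k,\mu_0)$ is the supremum of $x_1+\dots+x_k$ over experiments with $k$ messages.\footnote{AT optimize over distributions of at most $k$ posteriors with mean $\mu_0$. The value is the same, since the displayed identity turns experiments into such distributions and conversely.}

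AT normalize the lowest interim payoff to zero. We need only $\uS\ge0$, which we assume throughout.\footnote{For general payoffs, apply the results to $\uS-\underline u$, where $\underline u:=\inf_\mu\uS(\mu)$. Each value $V$ is then replaced by $V-\underline u$, which gives the unnormalized statement in AT's appendix.}

\section{Value of Communication Capacity}

\textbf{Value of an additional message.}
Write $\Delta_{k+1}:=V(k+1,\mu_0)-V(k,\mu_0)$.

\begin{theorem}\label{thm}
For every prior $\mu_0$ and all integers $2\le k<m$,
\begin{equation}\label{eq:pool}
V(k,\mu_0)\ \ge\ \frac{k-1}{m}\,V(m,\mu_0).
\end{equation}
In particular,
\begin{equation}\label{eq:AT}
\Delta_{k+1}\ \le\ \frac{2}{k+1}\,V(k+1,\mu_0)\ \le\ \frac{2}{k-1}\,V(k,\mu_0).
\end{equation}
All of these inequalities are tight, as stated in Proposition~\ref{prop:tight}.
\end{theorem}

Display \eqref{eq:AT} and its tightness are AT's Theorem~1. The proof, given in the appendix, explains the constants. A sender who loses one of $k+1$ messages must disturb two of them, since the lost message has to be pooled with another. She can choose the two that earn least, and these account for at most $2/(k+1)$ of her payoff.

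\head{Comparing distant capacities.}
AT's Corollaries~1 and~2 iterate \eqref{eq:AT} and obtain the factor $k(k-1)/(m(m-1))$. The factor in \eqref{eq:pool} is $(m-1)/k$ times as large, so it is strictly better whenever $m>k+1$. For example, two messages secure $1/8$ of the value of eight, whereas iteration guarantees $1/28$. The reason is that iteration may pay for a new residual message at every step, while pooling once pays for only one.

\section{Belief-Threshold Games}

Tightness already occurs in AT's baseline game. There are states $\omega_1,\dots,\omega_n$ and a threshold $T\in(1/n,1)$. A default action $a_0$ pays both players zero. Each risky action $a_j$, $j=1,\dots,n$, pays the sender $1$ and pays the receiver $\mathbf 1\{\omega=\omega_j\}/T-1$. Hence
\[
\uS(\mu)=\mathbf 1\bigl\{\mu(\omega)\ge T\text{ for some }\omega\bigr\}.
\]
The minimum of $\uS$ is zero, attained at the uniform belief. Call a message \emph{risky} if it is sent with positive probability and induces a risky action. The sender's payoff is the total probability of the risky messages.

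\head{Tightness of Theorem~\ref{thm}.}
One prior attains \eqref{eq:pool} for all $k<m$ simultaneously.

\begin{proposition}\label{prop:tight}
Let $3\le m<n$ and $T\ge m/n$. Let $\mu_0$ give probability $T/m$ to each of $\omega_1,\dots,\omega_m$ and divide the remaining $1-T$ equally among the other states. Then
\[
V(m,\mu_0)=1\qquad\text{and}\qquad V(k,\mu_0)=\frac{k-1}{m}\quad\text{for }2\le k<m .
\]
In particular, for every $2\le k\le n-2$ and $T\ge(k+1)/n$, some prior makes both inequalities in \eqref{eq:AT} equalities.
\end{proposition}

\head{Threshold.}
The last sentence is AT's Corollary~3. Their statement leaves the range of $T$ implicit, but the prior in their proof exists exactly when $T\ge(k+1)/n$. The next result, which is not needed for Theorem~\ref{thm}, shows that Proposition~\ref{prop:tight} covers every threshold at which equality is possible.

\begin{proposition}\label{prop:range}
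If $2\le k\le n-2$ and $T<(k+1)/n$, then both inequalities in \eqref{eq:AT} are strict at every prior.
\end{proposition}

\section{Conclusion}

A sender with $k$ messages can reproduce any $k-1$ messages of a richer experiment, and use her last message for everything else. Choosing the best $k-1$ gives AT's bound and its extension to any two capacities. Belief-threshold games show that no better general guarantee exists.

\appendix
\section{Proofs}

\subsection{Value of an Additional Message}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm}}]
Take any experiment with $m$ messages, numbered so that $x_1\ge\dots\ge x_m$. Send message $k$ whenever this experiment would send one of $k,\dots,m$. The first $k-1$ contributions are unchanged and the pooled message contributes at least zero, so
\[
V(k,\mu_0)\ \ge\ x_1+\dots+x_{k-1}\ \ge\ \frac{k-1}{m}\,(x_1+\dots+x_m).
\]
Taking the supremum gives \eqref{eq:pool}. Each inequality in \eqref{eq:AT} is a rearrangement of \eqref{eq:pool} with $m=k+1$.
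\end{proof}

\subsection{Belief-Threshold Games}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:tight}}]
With $m$ messages, send $i$ in state $\omega_i$ for $i\le m$, and a uniformly random message in the other states. Message $i$ has probability $T/m+(1-T)/m=1/m$ and gives $\omega_i$ posterior probability $T$. Thus $V(m,\mu_0)=1$.

Now take any experiment with $k<m$ messages. Since $T\ge m/n$, we have $(1-T)/(n-m)\le T/m$, so no state has prior probability above $T/m$. If message $i$ is risky, then for some $\omega$,
\[
T\tau_i\ \le\ \tau_i\,\mu_i(\omega)\ \le\ \mu_0(\omega)\ \le\ T/m ,
\]
so $\tau_i\le1/m$. The $k$ messages cannot all be risky, because their probabilities sum to $1>k/m$. Hence $V(k,\mu_0)\le(k-1)/m$, and \eqref{eq:pool} gives equality. For $m=k+1$, all three terms of \eqref{eq:AT} equal $2/(k+1)$.
\end{proof}

This completes the proof of AT's theorem, including tightness. The remaining argument concerns only the range of $T$, and adapts AT's construction with a residual message.

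\begin{proof}[\textbf{Proof of Proposition~\ref{prop:range}}]
Order the states so that $p_i:=\mu_0(\omega_i)$ is weakly decreasing. Put $S:=p_1+\dots+p_{k-1}\ge(k-1)/n$ and $t:=\max\{S,T\}$. Since $S\le S/t\le1$, there is $q\in[0,1]$ with $S+q(1-S)=S/t$.

In state $\omega_i$ with $i<k$, send $i$. In every other state, send each $i<k$ with probability $qp_i/S$, and send $k$ with probability $1-q$. Message $i<k$ has probability $p_i/t$ and, if $p_i>0$, gives $\omega_i$ posterior probability $t\ge T$. Using $T<(k+1)/n$ and $V(k+1,\mu_0)\le1$,
\[
V(k,\mu_0)\ \ge\ \frac St=\min\Bigl\{1,\frac ST\Bigr\}\ >\ \frac{k-1}{k+1}\ \ge\ \frac{k-1}{k+1}\,V(k+1,\mu_0).
\]
Rearranging shows that both inequalities in \eqref{eq:AT} are strict.
\end{proof}

\end{document}
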